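\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{R}^{2\times 2}_{sym}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Det}{\mathcal{D}et\,}
\newcommand{\cc}{\mathrm{curl}\,\mathrm{curl}\,}
\newcommand{\sym}{\mathrm{sym}\,}
\newcommand{\Id}{\mathrm{Id}_2}

\begin{document}

\title[Flexibility for the Monge-Amp\`ere equation]
{A short proof of flexibility for the Monge-Amp\`ere equation\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lewicka and Pakzad
that very weak $\CC^{1,\alpha}$ solutions of the planar Monge-Amp\`ere
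equation, with $\alpha<1/7$, are dense among continuous functions. The
solutions are lacunary series with band-limited amplitudes, built by a single
induction in which only supremum norms are propagated. With one more lemma,
the same induction reaches the best known range $\alpha<1/3$, due to Cao,
Hirsch and Inauen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{intro}

Our subject is the very weak form of the Monge-Amp\`ere equation:
\begin{equation}\label{MA}
\Det\nabla^2v:=-\frac12\cc(\nabla v\otimes\nabla v)=f
\qquad\mbox{in }\Omega\subset\R^2.
\end{equation}
Lewicka and Pakzad \cite{LP} discovered that (\ref{MA}) shares the
flexibility of isometric immersions \cite{Nash,Kuiper,CDS}: its solutions of
low H\"older regularity approximate every continuous function. We reprove
their two flexibility theorems by a shorter route. The rigidity results of
\cite{LP} are a separate matter and are not discussed here.

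\subsection{The very weak Hessian.}
For a symmetric matrix field $A$ we write
$\cc A=\partial_{22}A_{11}-2\partial_{12}A_{12}+\partial_{11}A_{22}$, with
distributional derivatives. Thus (\ref{MA}) makes sense for $v\in\CC^1$, and
its left hand side equals $\det\nabla^2v$ when $v$ is smooth. The main theorem
is:

\begin{theorem}\label{thMA}
Let $\Omega\subset\R^2$ be open and bounded, let $f\in L^p(\Omega)$ with
$p>1$, and let:
$$0<\alpha<\min\Big\{\frac17,\,1-\frac1p\Big\}.$$
Then every function in $\CC^0(\bar\Omega)$ is a uniform limit of solutions
$v\in\CC^{1,\alpha}(\bar\Omega)$ to (\ref{MA}).
\end{theorem}

For $p\geq 7/6$ the range is $\alpha<1/7$, so this covers both cases of
\cite[Theorem 1.1]{LP}. Simple connectedness of $\Omega$, assumed there, is
not needed.

\subsection{Convex integration for the von K\'arm\'an system.}
Given a function $v$ and a vector field $w$, put:
$$T(v,w)=\frac12\nabla v\otimes\nabla v+\sym\nabla w.$$
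Since $\cc$ annihilates symmetric gradients, a solution of the von K\'arm\'an
system $T(v,w)=A$ satisfies (\ref{MA}) with $f=-\cc A$. The second
flexibility theorem controls $w$ as well as $v$:

\begin{theorem}\label{thVK}
Let $\Omega\subset\R^2$ be open and bounded and let $\beta\in(0,1)$. Suppose
that $v_0\in\CC^1(\bar\Omega)$, $w_0\in\CC^1(\bar\Omega,\R^2)$ and
$A_0\in\CC^{0,\beta}(\bar\Omega,\Sym)$ satisfy $A_0-T(v_0,w_0)\geq0$ in
$\bar\Omega$, and let:
$$0<\alpha<\min\Big\{\frac17,\,\frac\beta2\Big\}.$$
Then $(v_0,w_0)$ is a uniform limit of pairs
$(v,w)\in\CC^{1,\alpha}(\bar\Omega,\R\times\R^2)$ with $T(v,w)=A_0$ in
$\bar\Omega$.
\end{theorem}

This contains \cite[Theorem 1.2]{LP}, where the inequality is assumed to be
strict. The proofs of Theorems \ref{thMA} and \ref{thVK} occupy sections
\ref{prelim}--\ref{proofs}. In section \ref{third}, which they do not use, we
change one line of the construction and obtain:

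\begin{theorem}\label{th13}
Theorems \ref{thMA} and \ref{thVK} remain true with $\frac13$ in place of
$\frac17$.
\end{theorem}

The exponent $1/5$ was reached by Cao and Sz\'ekelyhidi \cite{CS}, and $1/3$
by Cao, Hirsch and Inauen \cite{CHI}. The latter is the best one known; see
the account in \cite{IL}.

\subsection{Stages versus a single induction.}
The proof in \cite{LP} follows \cite{CDS}. A complete $\CC^1$ Nash-Kuiper
iteration first makes the defect $A-T(v,w)$ small. A second iteration then
runs over stages. Each stage mollifies $v$ and $w$ to repair a loss of
derivatives, controls the resulting error by a commutator estimate, and
performs an inner induction on three corrugations, with bounds on up to three
derivatives. The later proofs \cite{CS,Lew,CHI} keep the mollified stages. In
addition, \cite{CS} diagonalizes the defect by solving an elliptic system, and
\cite{CHI} combines this with a Picard iteration inside each stage.

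We use none of these devices, for three reasons.
\begin{itemize}
\item[(i)] All iterates have compactly supported Fourier transform.
Bernstein's inequality then supplies every derivative bound, so no derivatives
are lost and the iterates are never mollified.
\item[(ii)] The corrugations cycle through three fixed directions, and the
error of each is cancelled by the next three. There is one induction, with one
inequality to propagate.
\item[(iii)] We solve the system on all of $\R^2$, up to a constant matrix.
This requires neither positivity nor smallness of the defect, and (\ref{MA})
does not see the constant.
\end{itemize}
Theorem \ref{thMA} thus needs no preliminary reduction of the defect, and for
Theorem \ref{thVK} finitely many preliminary corrugations suffice.

Several ingredients are borrowed. The corrugation in Lemma \ref{corr} is that
of \cite{LP}, normalized as in \cite{Lew}. Shifting the defect by a constant
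matrix also appears in \cite{LP}, and the preliminary corrugations are Nash's
\cite{Nash}. Frequency-localized waves, and the removal of one component of
the error at a time, were used for active scalar equations by Isett and Vicol
\cite{IV}. Schemes with band-limited iterates were used for the SQG equation in
\cite{BSV,CKL}; the stationary scheme of Cheng, Kwon and Li \cite{CKL} is the
closest in spirit to (i). Lemma \ref{absorb} is a Fourier version of the
integration by parts in \cite{CHI2}, and leaving an error to be matched by the
next corrugation is an idea from \cite{CHI}. Our contribution is the recursion
of section \ref{induction}, in which these ideas replace the stage
construction. No result of the papers just cited is used in the proofs.

\subsection{Notation.}
We write $\Sym$ for the symmetric $2\times2$ matrices. The symbols
$\|\cdot\|_0$ and $\|\cdot\|_{k,\alpha}$ denote the supremum and H\"older norms
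over the whole plane, and $\CC^{k,\alpha}(\R^2)$ is the space where the latter
is finite. As in \cite{LP}, elements of $\CC^k(\bar\Omega)$ and
$\CC^{k,\alpha}(\bar\Omega)$ are restrictions of functions of the same class on
$\R^2$. The letter $C$ stands for absolute constants.

\section{Band-limited corrugations - preliminary results.}\label{prelim}

The \emph{spectrum} of a bounded function on $\R^2$ is the support of its
distributional Fourier transform. Let $\B_\mu$ be the space of bounded
continuous real functions (scalar, vector or matrix valued) with spectrum in
the closed ball $\bar B(0,\mu)$. A function is \emph{band-limited} if it lies
in some $\B_\mu$. Differentiation does not enlarge the spectrum, a product of
elements of $\B_\mu$ and $\B_\nu$ lies in $\B_{\mu+\nu}$, and multiplication by
$\sin(x\cdot\xi)$ or $\cos(x\cdot\xi)$ shifts the spectrum by $\pm\xi$.

For $m\in\CC_c^\infty(\R^2)$, the Fourier multiplier $m_\mu$ with symbol
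$m(\xi/\mu)$ is the convolution with $\mu^2\check m(\mu\,\cdot)$, where
$\check m$ is a Schwartz function. Hence:
\begin{equation}\label{young}
\|m_\mu h\|_0\leq\|\check m\|_{L^1}\|h\|_0\qquad\mbox{for all }\mu>0.
\end{equation}
Fix a real, even $m\in\CC_c^\infty(B(0,1))$ with $m(0)=1$, and call the
corresponding operators $P_\mu$. They commute with derivatives, map bounded
functions into $\B_\mu$, and obey $\|P_\mu h\|_0\leq C\|h\|_0$. We recall two
standard facts.

\begin{lemma}\label{bern}
Let $\mu\geq1$ and $\alpha,\beta\in(0,1)$.
\begin{itemize}
\item[(i)] Every $h\in\B_\mu$ is smooth and satisfies:
$$\|\nabla h\|_0\leq C\mu\|h\|_0,\qquad\|\nabla^2h\|_0\leq C\mu^2\|h\|_0,
\qquad\|h\|_{1,\alpha}\leq C\mu^{1+\alpha}\|h\|_0.$$
\item[(ii)] If $h\in\CC^0_c(\R^2)$, then $P_\mu h\to h$ uniformly as
$\mu\to\infty$. For bounded $h$ of class $\CC^{0,\beta}$ or $\CC^2$,
respectively:
$$\|h-P_\mu h\|_0\leq C\mu^{-\beta}\|h\|_{0,\beta},\qquad
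\|h-P_\mu h\|_0\leq C\mu^{-2}\|\nabla^2h\|_0.$$
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply (\ref{young}) to a symbol that equals $i\xi_k$ near
$\bar B(0,1)$, and bound the H\"older seminorm of $\nabla h$ by
$2\|\nabla h\|_0^{1-\alpha}\|\nabla^2h\|_0^\alpha$. For (ii), write
$(h-P_\mu h)(x)=\int(h(x)-h(x-y/\mu))\check m(y)\,\mathrm{d}y$. In the last
bound, the linear term of Taylor's expansion drops out because $\check m$ is
even.
\end{proof}

The next identity adds $a^2\eta\otimes\eta$ to $T(v,w)$, up to errors of first
and second order in $1/\lambda$.

\begin{lemma}\label{corr}
Let $v,w,a$ be smooth, let $\eta\in\R^2$ be a unit vector and let $\lambda>0$.
With $t=\lambda x\cdot\eta$, set:
$$\phi=\frac{2a}{\lambda}\sin t,\qquad
\psi=-\phi\nabla v-\frac{a^2}{2\lambda}\sin(2t)\,\eta.$$
Then $T(v+\phi,w+\psi)-T(v,w)=a^2\eta\otimes\eta+F+G$, where:
$$F=\frac a\lambda\Big(\sin(2t)\,\sym(\eta\otimes\nabla a)-2\sin t\,\nabla^2v\Big),
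\qquad G=\frac{1-\cos(2t)}{\lambda^2}\,\nabla a\otimes\nabla a.$$
\end{lemma}

\begin{proof}
The difference equals
$\sym(\nabla v\otimes\nabla\phi)+\frac12\nabla\phi\otimes\nabla\phi+\sym\nabla\psi$.
Since $\nabla\phi=2a\cos t\,\eta+\frac2\lambda\sin t\,\nabla a$, it suffices to
add the two identities:
\begin{align*}
\frac12\nabla\phi\otimes\nabla\phi
&=a^2(1+\cos(2t))\,\eta\otimes\eta
+\frac{2a}\lambda\sin(2t)\,\sym(\eta\otimes\nabla a)+G,\\
\sym(\nabla v\otimes\nabla\phi)+\sym\nabla\psi
&=-\phi\nabla^2v-a^2\cos(2t)\,\eta\otimes\eta
-\frac a\lambda\sin(2t)\,\sym(\eta\otimes\nabla a).\qedhere
\end{align*}
\end{proof}

\section{The $\CC^{1,\alpha}$ approximations - a single induction.}\label{induction}

Both theorems will follow from this statement on the whole plane.

\begin{proposition}\label{main}
Let $\beta\in(0,1)$ and $0<\alpha<\min\{\frac17,\frac\beta2\}$. There is a
constant $K$, depending only on $\alpha$ and $\beta$, with the following
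property. Let $v_0$ be a band-limited function, let
$D\in\CC^{0,\beta}(\R^2,\Sym)$, and let $\varepsilon,\delta>0$ with
$\|D\|_0\leq\delta$. Then there exist
$(v,w)\in\CC^{1,\alpha}(\R^2,\R\times\R^2)$ and a constant matrix $L\in\Sym$
such that:
$$T(v,w)=T(v_0,0)+D+L,\qquad\|v-v_0\|_0+\|w\|_0\leq\varepsilon,\qquad
|L|\leq K\delta.$$
\end{proposition}

\noindent{\bf An overview.}
The $n$-th corrugation will have frequency $\lambda_n\sim\sigma^n$ and squared
amplitude of size $\delta_n\sim\sigma^{-2\gamma n}$. It leaves an error $E_n$
of size $\sigma^{\gamma-1}\delta_n$, whose three components are handed to the
corrugations $n+1$, $n+2$ and $n+3$. They can cancel it as long as
$\sigma^{\gamma-1}\delta_n\ll\delta_{n+3}$, which means $\gamma<1/7$.

\begin{proof}[Proof of Proposition \ref{main}]
{\bf 1. Parameters.}
Let $\eta_n=(\cos\frac{2\pi n}3,\sin\frac{2\pi n}3)$ and
$\ell_n(E)=\frac43E\eta_n\cdot\eta_n-\frac13\mathrm{tr}\,E$ for $E\in\Sym$.
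Then $\ell_n(\eta_k\otimes\eta_k)$ equals $1$ if $k\equiv n$ modulo $3$, and
$0$ otherwise. Hence, for every $n$:
\begin{equation}\label{basis}
E=\sum_{j=1}^3\ell_{n+j}(E)\,\eta_{n+j}\otimes\eta_{n+j}
\qquad\mbox{for all }E\in\Sym.
\end{equation}
Fix $\gamma$ with $\alpha<\gamma<\min\{\frac17,\frac\beta2\}$ and put:
$$\lambda_n=\lambda_0\sigma^n,\qquad\delta_n=\delta\sigma^{2-2\gamma n}.$$
The ratio $\sigma\geq12$ will be chosen in Step 3, depending only on $\gamma$.
Afterwards we take $\lambda_0\geq1$ so large that:
\begin{equation}\label{lambda}
v_0\in\B_{\lambda_0},\qquad\|\nabla^2v_0\|_0\leq\delta_0^{1/2}\lambda_0,\qquad
\|D\|_{0,\beta}\leq\delta(\lambda_0/\sigma)^\beta.
\end{equation}
Let $D_0=P_{\lambda_0}D$ and $D_n=P_{\lambda_n}D-P_{\lambda_{n-1}}D$ for
$n\geq1$. By Lemma \ref{bern} (ii), (\ref{lambda}) and $2\gamma<\beta$:
\begin{equation}\label{Dn}
D=\sum_{n\geq0}D_n,\qquad D_n\in\B_{\lambda_n},\qquad
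\|D_n\|_0\leq C\delta\sigma^{-\beta n}\leq C\sigma^{-2}\delta_n.
\end{equation}

\smallskip

{\bf 2. The recursion.}
Start with $v_0$, $w_0=0$, $E_0=D_0$ and $E_{-1}=E_{-2}=0$. We construct
$v_n,w_n$ and symmetric matrix fields $E_n$ so that, for all $n\geq0$:
\begin{equation}\label{H}
v_n,w_n,E_n\in\B_{3\lambda_n}\qquad\mbox{and}\qquad
\|\ell_{n+j}(E_n)\|_0\leq\delta_{n+j}\quad\mbox{for }j=1,2,3.
\end{equation}
Let $n\geq1$ and assume (\ref{H}) for all smaller indices. Define:
$$d_n=\ell_n(E_{n-1}+E_{n-2}+E_{n-3}),\qquad b_n=(4\delta_n+d_n)^{1/2},\qquad
a_n=P_{\lambda_n/4}\,b_n.$$
By (\ref{H}) we have $d_n\in\B_{3\lambda_{n-1}}$ and $\|d_n\|_0\leq3\delta_n$,
so $b_n$ is smooth and $\delta_n\leq b_n^2\leq7\delta_n$. Let
$\phi_n,\psi_n,F_n,G_n$ be given by Lemma \ref{corr} applied to
$v_{n-1},w_{n-1},a_n,\eta_n,\lambda_n$, and set:
\begin{gather*}
v_n=v_{n-1}+\phi_n,\qquad w_n=w_{n-1}+\psi_n,\\
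R_n=D_n-G_n+(b_n^2-a_n^2)\,\eta_n\otimes\eta_n,\qquad E_n=R_n-F_n.
\end{gather*}
With this notation, Lemma \ref{corr} reads:
\begin{equation}\label{step}
T(v_n,w_n)-T(v_{n-1},w_{n-1})=(4\delta_n+d_n)\,\eta_n\otimes\eta_n+D_n-E_n.
\end{equation}

\smallskip

{\bf 3. Closing the induction.}
As $3\lambda_{n-1}\leq\lambda_n/4$, the functions $v_{n-1}$, $a_n$ and
$b_n^2=4\delta_n+d_n$ lie in $\B_{\lambda_n/4}$. So $\phi_n$, $\psi_n$ and
$E_n-D_n$ are sums of elements of $\B_{\lambda_n/2}$ multiplied by $1$,
$\sin t$, $\sin(2t)$ or $\cos(2t)$, where $t=\lambda_nx\cdot\eta_n$. This gives
the first part of (\ref{H}).

By Lemma \ref{bern} (i), $\|\nabla^jd_n\|_0\leq C\delta_n\lambda_{n-1}^j$ for
$j=0,1,2$. Since $b_n^2\geq\delta_n$, the chain rule gives
$\|\nabla^jb_n\|_0\leq C\delta_n^{1/2}\lambda_{n-1}^j$ for the same $j$.
Therefore, using Lemma \ref{bern} (ii) for the last bound:
\begin{equation}\label{an}
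\|a_n\|_0\leq C\delta_n^{1/2},\qquad
\|\nabla a_n\|_0\leq C\sigma^{-1}\delta_n^{1/2}\lambda_n,\qquad
\|a_n-b_n\|_0\leq C\sigma^{-2}\delta_n^{1/2}.
\end{equation}
The same bounds hold at the earlier indices, so
$\|\phi_k\|_0\leq C\delta_k^{1/2}/\lambda_k$ and
$\|\nabla^2\phi_k\|_0\leq C\delta_k^{1/2}\lambda_k$ for $1\leq k\leq n$. The
numbers $\delta_k^{1/2}\lambda_k$ grow geometrically with ratio
$\sigma^{1-\gamma}\geq2$. Summing, and using (\ref{lambda}) for $v_0$, we get:
\begin{equation}\label{hess}
\|\nabla^2v_{n-1}\|_0\leq C\delta_{n-1}^{1/2}\lambda_{n-1}
=C\sigma^{\gamma-1}\delta_n^{1/2}\lambda_n.
\end{equation}
Inserting (\ref{Dn}), (\ref{an}) and (\ref{hess}) into the definitions of $F_n$
and $R_n$ yields:
\begin{equation}\label{errors}
\|F_n\|_0\leq C\sigma^{\gamma-1}\delta_n,\qquad
\|R_n\|_0\leq C\sigma^{-2}\delta_n.
\end{equation}
By (\ref{Dn}), this also holds for $n=0$, with $F_0=0$ and $R_0=D_0$. Since
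$\delta_n=\sigma^{6\gamma}\delta_{n+3}$, we conclude that:
\begin{equation}\label{close}
\|\ell_{n+j}(E_n)\|_0\leq C\sigma^{7\gamma-1}\delta_{n+3}
\leq C\sigma^{7\gamma-1}\delta_{n+j}\qquad\mbox{for }j=1,2,3.
\end{equation}
The constant here is absolute, because the hypothesis (\ref{H}) contains no
unspecified constant. As $\gamma<1/7$, we may fix $\sigma$ so that
$C\sigma^{7\gamma-1}\leq1$. Then (\ref{H}) holds for $n=0$ and passes to every
$n$.

\smallskip

{\bf 4. Summation.}
Since $\|\nabla\phi_k\|_0\leq C\delta_k^{1/2}$, the gradients $\nabla v_n$ are
bounded independently of $n$ and $\lambda_0$. By (\ref{an}) there is thus a
number $M$, independent of $n$ and $\lambda_0$, with:
\begin{equation}\label{incr}
\|\phi_n\|_0+\|\psi_n\|_0\leq M\delta_n^{1/2}/\lambda_n.
\end{equation}
Lemma \ref{bern} (i) gives
$\|\phi_n\|_{1,\alpha}+\|\psi_n\|_{1,\alpha}\leq CM\delta_n^{1/2}\lambda_n^\alpha$,
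which is summable because $\alpha<\gamma$. Hence $(v_n,w_n)$ converges in
$\CC^{1,\alpha}(\R^2)$ to some $(v,w)$. Moreover
$\|v-v_0\|_0+\|w\|_0\leq M\delta_0^{1/2}/\lambda_0\leq\varepsilon$ if
$\lambda_0$ is large.

All the series below converge absolutely and uniformly, by (\ref{Dn}) and
(\ref{H}). The definition of $d_n$ and (\ref{basis}) give:
$$\sum_{n\geq1}d_n\,\eta_n\otimes\eta_n
=\sum_{k\geq0}\sum_{j=1}^3\ell_{k+j}(E_k)\,\eta_{k+j}\otimes\eta_{k+j}
=\sum_{k\geq0}E_k.$$
Put $L=4\sum_{n\geq1}\delta_n\,\eta_n\otimes\eta_n$, so that $|L|\leq K\delta$
with $K=4\sigma^2/(\sigma^{2\gamma}-1)$. Summing (\ref{step}) over $n\geq1$ and
recalling that $E_0=D_0$, we arrive at:
\[
T(v,w)-T(v_0,0)=L+\sum_{k\geq0}E_k+\sum_{n\geq1}(D_n-E_n)=L+D.\qedhere
\]
\end{proof}

\section{Flexibility - proofs of Theorems \ref{thMA} and \ref{thVK}.}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thMA}]
As $\Omega$ is bounded, we may assume $p\leq3/2$ without changing the range of
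$\alpha$. Extend $f$ by zero and let $u=-\frac1{2\pi}\log|\cdot|*f$, so that
$-\Delta u=f$. The conjugate exponent $q$ of $p$ satisfies $2<q<\infty$.
Therefore $y\mapsto\log|y+h|-\log|y|$ belongs to $L^q(\R^2)$, and by scaling
its norm is $c_q|h|^{2/q}$. H\"older's inequality gives:
$$|u(x+h)-u(x)|\leq c_q\|f\|_{L^p}|h|^\beta,\qquad
\mbox{where }\beta=\frac2q=2-\frac2p\in(0,1).$$

By Tietze's extension theorem and Lemma \ref{bern} (ii), it is enough to
approximate a band-limited function $v_0$. Take $\chi\in\CC_c^\infty(\R^2)$
equal to $1$ on $\Omega$, and apply Proposition \ref{main} to
$D=\chi u\,\Id-T(v_0,0)$. We obtain $v,w$ of class $\CC^{1,\alpha}$ with
$\|v-v_0\|_0\leq\varepsilon$ and $T(v,w)=u\,\Id+L$ in $\Omega$. Applying
$-\cc$ to this identity gives $\Det\nabla^2v=-\Delta u=f$.
\end{proof}

In Theorem \ref{thVK} the constant $L$ must be absorbed by a linear term in
$w$. To keep this term small, we first make the defect small.

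\begin{proof}[Proof of Theorem \ref{thVK}]
{\bf 1.} Extend $v_0,w_0,A_0$ to compactly supported fields of the same
regularity on $\R^2$, and fix $\varepsilon,\delta>0$. The defect
$H=A_0-T(v_0,w_0)$ is continuous. Hence there are finitely many nonnegative
$\theta_i\in\CC_c^0(\R^2)$, forming a fine partition of unity on $\bar\Omega$,
and points $x_i\in\bar\Omega$, such that $|H-\sum_i\theta_iH(x_i)|<\delta$ on
$\bar\Omega$. Diagonalizing each matrix $H(x_i)\geq0$, we write:
$$\sum_i\theta_iH(x_i)=\sum_{k=1}^Nc_k^2\,\zeta_k\otimes\zeta_k,$$
with $c_k\in\CC_c^0(\R^2)$ and constant unit vectors $\zeta_k$. For large
$\mu$, the band-limited fields $\bar v=P_\mu v_0$, $\bar w=P_\mu w_0$ and
$\bar c_k=P_\mu c_k$ satisfy:
$$\max_{\bar\Omega}\Big|A_0-T(\bar v,\bar w)
-\sum_{k=1}^N\bar c_k^2\,\zeta_k\otimes\zeta_k\Big|<\delta,\qquad
\|\bar v-v_0\|_0+\|\bar w-w_0\|_0<\varepsilon.$$

In Lemma \ref{corr}, if $v$ and $a$ are fixed and band-limited, then $\phi$ and
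$\psi$ are band-limited, and $\phi,\psi,F,G$ tend to $0$ uniformly as
$\lambda\to\infty$. Starting from $(\bar v,\bar w)$, apply that lemma
successively with $(a,\eta)=(\bar c_k,\zeta_k)$ for $k=1,\ldots,N$, each time
with a large enough frequency. The outcome is a band-limited pair
$(\tilde v,\tilde w)$ with:
$$\max_{\bar\Omega}|A_0-T(\tilde v,\tilde w)|<\delta,\qquad
\|\tilde v-v_0\|_0+\|\tilde w-w_0\|_0<\varepsilon.$$

\smallskip

{\bf 2.} Choose $\chi\in\CC_c^\infty(\R^2,[0,1])$ equal to $1$ on $\bar\Omega$
and supported in the open set where $|A_0-T(\tilde v,\tilde w)|<\delta$. Let
$v,w,L$ be given by Proposition \ref{main} for the function $\tilde v$ and the
field $D=\chi\,(A_0-T(\tilde v,\tilde w))$. On $\bar\Omega$ we have
$T(v,w)=A_0-\sym\nabla\tilde w+L$, that is:
$$T(v,\,\tilde w+w-Lx)=A_0.$$
This solution is of class $\CC^{1,\alpha}(\bar\Omega)$, and its uniform
distance from $(v_0,w_0)$ on $\bar\Omega$ is at most
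$2\varepsilon+K\delta\max_{\bar\Omega}|x|$. Since $K$ depends only on $\alpha$
and $\beta$, this distance can be made arbitrarily small.
\end{proof}

\section{The exponent $1/3$ - a proof of Theorem \ref{th13}.}\label{third}

In (\ref{errors}), only $F_n$ forces the restriction $\gamma<1/7$. This term
oscillates, which lets us trade it for a multiple of
$\eta_{n+1}\otimes\eta_{n+1}$. It is then cancelled after one step instead of
three.

\begin{lemma}\label{absorb}
Let $\eta,\eta'$ be unit vectors at angle $2\pi/3$ and let $\lambda\geq1$. Let
$F$ be a band-limited symmetric matrix field whose spectrum lies within
distance $\lambda/2$ of $\{\pm\lambda\eta,\pm2\lambda\eta\}$. Then there are a
vector field $z$ and a function $g$, both in $\B_{3\lambda}$, with:
$$F=\sym\nabla z+g\,\eta'\otimes\eta',\qquad
\lambda\|z\|_0+\|g\|_0\leq C\|F\|_0.$$
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\eta'=e_2$. Then $|\eta\cdot e_1|=\sqrt3/2$, so
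the spectrum of $F$ lies in $\lambda S$, where
$S=\{\xi;\ |\xi_1|\geq\frac13,\ |\xi|\leq3\}$. Fix a real, even
$\rho\in\CC_c^\infty(\{\xi_1\neq0\})$ equal to $1$ near $S$, and let $J$ be the
multiplier with symbol $\rho(\xi/\lambda)/(i\xi_1)$. It preserves real
functions and does not enlarge spectra. By (\ref{young}) we have
$\|Jh\|_0\leq C\|h\|_0/\lambda$, and $\partial_1Jh=h$ whenever the spectrum of
$h$ lies in $\lambda S$. The identity therefore holds with:
$$z_1=JF_{11},\qquad z_2=J(2F_{12}-\partial_2z_1),\qquad
g=F_{22}-\partial_2z_2,$$
and the bound follows from Lemma \ref{bern} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th13}]
Section \ref{proofs} used the exponent $\frac17$ only through Proposition
\ref{main}, so it suffices to prove that proposition with $\frac13$. We repeat
its proof with $\alpha<\gamma<\min\{\frac13,\frac\beta2\}$ and one change.

For $n\geq1$, the coefficients of $\sin t$ and $\sin(2t)$ in $F_n$ lie in
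$\B_{\lambda_n/2}$. Lemma \ref{absorb} thus gives
$F_n=\sym\nabla z_n+g_n\,\eta_{n+1}\otimes\eta_{n+1}$. In Step 2 we now replace
$\psi_n$ by $\psi_n-z_n$ and set:
$$E_n=R_n-g_n\,\eta_{n+1}\otimes\eta_{n+1}.$$
Both sides of (\ref{step}) change by $-\sym\nabla z_n$, so this identity
persists. The first part of (\ref{H}) and the estimates
(\ref{an})--(\ref{errors}) are derived exactly as before. They give:
$$\|g_n\|_0\leq C\sigma^{\gamma-1}\delta_n=C\sigma^{3\gamma-1}\delta_{n+1},
\qquad\|R_n\|_0\leq C\sigma^{-2}\delta_n=C\sigma^{6\gamma-2}\delta_{n+3}.$$
The term with $g_n$ contributes only to the coordinate $\ell_{n+1}$. So, with
$g_0=0$, the bound (\ref{close}) is replaced by:
$$\|\ell_{n+j}(E_n)\|_0\leq
C\big(\sigma^{3\gamma-1}+\sigma^{6\gamma-2}\big)\delta_{n+j}
\qquad\mbox{for }j=1,2,3.$$
Both exponents are negative, so (\ref{H}) holds for large $\sigma$. Finally,
$\|z_n\|_0\leq C\delta_n/\lambda_n$, so (\ref{incr}) remains valid with a
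larger $M$, and Step 4 is unchanged.
\end{proof}

\end{document}
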